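# Computing the Value of Concurrent Stochastic Energy-Parity Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study concurrent stochastic games whose moves update a counter. One player must keep the counter nonnegative while satisfying a parity condition. Earlier algorithms for such games require the players to move in turn, and we remove this restriction. The value can be approximated to any relative precision, and its limit for large initial counter values is a computable algebraic number. It is decidable whether the value is positive, whether it is 1, and whether the objective can be met almost-surely. For reachability objectives, value 1 is decidable with any number of counters.

## 1 Introduction

Concurrent stochastic games [21] describe a controller (Max) and an adversary (Min) who choose their actions simultaneously, after which chance selects the next state. Turn-based stochastic games and Markov decision processes (MDPs) are special cases. The value of a game is the probability of success that Max can guarantee up to an arbitrarily small error. He wins *limit-surely* if the value is 1, and *almost-surely* if a single strategy guarantees probability 1.

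A resource such as energy or capital is modelled by a counter that Max must keep nonnegative. With one control state, this is a game of survival in the sense of Milnor and Shapley [19], played against an infinitely rich opponent. An *energy-parity* objective [9] also imposes a parity condition on the control states. Since the counter is unbounded, these games have infinitely many configurations.

The algorithmic theory has been developed for turn-based games. Brázdil et al. solved the qualitative problems for the counter alone [7] and showed how to approximate the value [8]. For energy-parity objectives, Mayr et al. decided almost-sure and limit-sure winning in MDPs [16] and almost-sure winning in turn-based games [17]. Dantam and Mayr approximated the value of turn-based games [10]. (Comparing the value exactly with a threshold is Positivity-hard already for MDPs [20].)

Concurrent infinite-state games have been solved on single-exit recursive systems [11] and on lossy channel systems [22], but neither model covers a reliable counter together with control states. To our knowledge, it was open whether the value of a concurrent energy game is computable, even without a parity condition. The turn-based approximation algorithms use finite-memory strategies under which the risk of ruin decays exponentially in the initial counter value. In concurrent games, good strategies can need unbounded memory [5], and the decay can be polynomial (Example 1).

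**Our contribution.** We solve concurrent stochastic energy-parity games with one counter. We compute the limit of the value as the counter tends to infinity (Theorem 3). We approximate the value of every configuration and decide whether it is positive (Theorem 4). We also decide limit-sure and almost-sure winning (Theorem 5). For reachability objectives, we decide limit-sure winning with any number of counters (Theorem 2).

The starting point is an idea of Abdulla, Ciobanu, Mayr, Sangnier and Sproston [1], who decided limit-sure reachability for MDPs induced by vector addition systems with states (VASS). If Max can pump a counter as high as he likes, then it may be replaced by a symbol $*$, as in the Karp–Miller construction [13], and this lowers the dimension.

We use this idea twice. First, we recast it so that it works against a concurrent adversary, which settles reachability. For parity objectives, however, a counter at $*$ cannot be forgotten, because an infinite play may exhaust any finite supply. To find the value at $*$, we use the idea again in a quantitative form: we ask whether Max can pump the counter while preserving a given vector of values in expectation. The main technical step is a certificate for this property that consists of a fixed number of reals, although the counter range that Max needs is unbounded.

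Several other ingredients have earlier sources. Cutting off the counter at the limit value is the scheme of [8,10]. Alternating between recharging and pursuing the parity condition is used in [9,16,17], and the recursion on priorities follows [24]. Exponential functions of the counter appear in [19]. Semialgebraic asymptotics and strategies with a slowly changing parameter come from [4,5,18].

**Outline.** Section 2 defines the games and the problems. Section 3 treats several counters, and Section 4 treats one counter with parity objectives. Section 5 summarizes the results (Table 1). Proofs not given in the main text are in the appendix.

## 2 Models and verification problems

Vectors are ordered componentwise, and $\mathbf 1_j$ is the $j$-th unit vector. *Definable* means first-order definable in $(\mathbb R,+,\cdot,\le)$. This theory is decidable [23], so a number defined by a given formula with algebraic parameters is algebraic and computable. We use two further facts, which allow arbitrary real parameters [6, Ch. 2].

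- **(R1)** A definable subset of $\mathbb R$ is a finite union of points and intervals.
- **(R2)** For every definable $g:(0,1)\to(0,\infty)$ there is an integer $M\ge1$ with $g(\eta)\ge\eta^M$ for all $\eta<1/M$.

### 2.1 Concurrent stochastic games

**Definition 1 (Games).** A *game* has a countable set of positions and a set of terminals. Every terminal has a payoff in $[0,1]$. Every position has a priority from a finite subset of $\mathbb N$, and a finite nonempty set of actions for each player. A position and a pair of actions determine a finitely supported distribution on positions and terminals.

A strategy maps each history of positions and past actions to a distribution on the available actions. A play that reaches a terminal ends with the payoff of that terminal. An infinite play has payoff 1 if the largest priority seen infinitely often is even, and payoff 0 otherwise. Max maximizes the expected payoff and Min minimizes it.

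**Theorem 1.**

1. [15,14] *Every game has a value at every position, that is, $\sup\inf=\inf\sup$ for the expected payoff. This remains true for any bounded Borel payoff function.*
2. [3] *In a finite game with priorities $0,\dots,m$, the vector of values is the nested fixed point $\cdots\nu Z_2\,\mu Z_1\,\nu Z_0.\Psi$ over $[0,1]$-valued vectors $Z_0,\dots,Z_m$. At a position of priority $i$, $\Psi$ is the value of the one-step matrix game in which positions are worth $Z_i$ and terminals are worth their payoffs.*

In the setting of [3], a terminal is a lottery between a winning and a losing sink. Part 2 implies that the values of a finite game with rational probabilities are effectively definable functions of its terminal payoffs.

A *stopping rule* is a set of histories. It stops a play at its first prefix in that set.

**Lemma 1.** *The value of a game does not change if plays are stopped by a stopping rule and a stopped play is paid the value of its last position.*

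### 2.2 VASS games

**Definition 2 (VASS games).** A *VASS game* $S$ of dimension $d$ has a finite set $Q$ of states, each with a priority and action sets, and a finite set $T$ of terminals with payoffs $u\in[0,1]^T$. For every state $q$ and actions $a,b$, it specifies a rational distribution $\delta(q,a,b)$ on the *outcomes* $(Q\times\{-1,0,1\}^d)\cup T$.

It induces a game whose positions are the *configurations* $(q,x)\in Q\times\mathbb N^d$. The outcome $(q',r)$ leads to $(q',x+r)$ if $x+r\ge0$. Otherwise Max is *ruined* and the payoff is 0. Larger updates can be split into unit steps, through intermediate states that inherit the priority of their source.

We call $S$ a *reachability game* if all priorities are odd, so that Max is paid only at terminals. The reachability problems for the 1-VASS-MDPs of [1] are special cases.

We write $f(q,x)$ for the value of $(q,x)$. Configurations with the same state are ordered by their counters, and ${\uparrow}F$ is the upward closure of a set $F$. The function $f$ is monotone, since Max can ignore part of his counters. For $d=1$, the *limit value* of $q$ is
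$$L(q)=\lim_{x\to\infty}f(q,x).$$

### 2.3 Verification problems for VASS games

Given a VASS game with algebraic payoffs and a configuration $c$, we consider the following problems.

1. The *approximation problem*: given a rational $\varepsilon\in(0,1)$, compute an algebraic $g$ with $(1-\varepsilon)g\le f(c)\le g$.
2. The *positive value problem*: is $f(c)>0$?
3. The *limit-sure problem*: is $f(c)=1$?
4. The *almost-sure problem*: does some strategy of Max have expected payoff 1 from $c$ against every strategy of Min?

**Example 1.** Add a counter to the hide-or-run game of [2]. There is one state $q$, of priority 1, and the entries 0 and 1 below are terminals.

| | wait | throw |
|---|---|---|
| **hide** | $(q,-1)$ | 1 |
| **run** | 1 | 0 |

Here $f(q,0)=1/2$ and $f(q,x)=1/(2-f(q,x-1))$. Hence $f(q,x)=1-1/(x+2)$, which tends to $L(q)=1$ only polynomially fast. Now add a state of priority 1 in which Max may either increment the counter or move to $q$. From that state he wins limit-surely, but not almost-surely.

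## 3 Verification of games with several counters

### 3.1 Pumping sets

The algorithm of [1] detects pumping when a configuration exceeds one of its ancestors in a tree. We compare configurations with a fixed antichain instead. This allows Min to influence which counter grows, and it allows each pumping step to carry a small risk.

For a finite antichain $F$ of configurations, let $H_F$ be the finite game that is played like $S$ as long as the play stays in $F$. A step into ${\uparrow}F\setminus F$ ends the play with payoff 1. Ruin, or a step to a configuration outside ${\uparrow}F$, ends it with payoff 0. Terminals keep their payoffs.

**Definition 3.** A finite antichain $F$ is a *pumping set* if

- **(P1)** $H_F$ has value 1 at every position, and
- **(P2)** $\lim_n f(c+n\mathbf 1_j)=1$ for all $c\in F$ and all $j\le d$.

**Lemma 2.** *In every VASS game of dimension $d\ge1$, we have $f(c)=1$ if and only if $c\in{\uparrow}F$ for some pumping set $F$.*

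### 3.2 Limit-sure reachability

Following [1], let $\mathbb N_*=\mathbb N\cup\{*\}$, where $*$ exceeds all numbers and is unchanged by updates. The function $f$ extends to $Q\times\mathbb N_*^d$. Let $g_n(c)$ be the value of the finite game in which every counter that is at least $n$ is immediately replaced by $*$.

**Lemma 3.** *In a reachability game, $\lim_n f(c+n\mathbf 1_j)=f(c[j:=*])$. Moreover, $g_n(c)\ge f(c)$ for all $n$, and $\lim_n g_n(c)=f(c)$.*

We can now argue by induction on $d$, with Theorem 1 as the base case $d=0$. Condition (P1) concerns a finite game. By Lemma 3, condition (P2) consists of limit-sure questions in dimension $d-1$. So pumping sets can be recognized, and enumerating them semi-decides $f(c)=1$. Searching for an $n$ with $g_n(c)<1$ semi-decides $f(c)<1$. This proves the following.

**Theorem 2.** *The limit-sure problem is decidable for concurrent reachability games with any number of counters.*

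## 4 Verification of games with one counter

From now on $d=1$, and the priorities are arbitrary. Lemma 3 then fails. For example, a fair random walk on a state of priority 0 has limit value 0, whereas deleting its counter gives value 1. Our main task is therefore to compute $L$.

### 4.1 Certificates

A *transition* is a triple $(q,r,q')$ such that the outcome $(q',r)$ has positive probability at $q$ for some pair of actions. Let $X\in[0,1]^Q$ be a candidate for $L$, and put $Q_X=\{q\mid X(q)>0\}$. Given $z>1$ and positive numbers $(y_q)_{q\in Q_X}$, a transition $(q,r,q')$ with $q\in Q_X$ is

- a *jump* if $X(q')\ne X(q)$;
- *tight* if $X(q')=X(q)$ and $y_{q'}=y_qz^{-r}$;
- *loose* otherwise.

**Definition 4.** Let $\theta,\eta\in(0,1)$ and $z>1$. A *$(\theta,\eta,z)$-certificate* for $X$ consists of numbers
$$y_q\in[1-\theta,1]\quad\text{and}\quad w_q\in[\eta,(1+\theta)\eta]\qquad(q\in Q_X),$$
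and a number $t_e\in[0,1]$ for each loose transition $e$. Writing $E(q,y)=X(q)+\eta-w_qy$, we require:

- **(C1)** $t_e<E(q',y_qz^{-r})$ for each loose transition $e=(q,r,q')$.
- **(C2)** The following finite game $H$ has value at least $E(q,y_q)$ at each $q\in Q_X$. It is played like $S$ on $Q_X$, without a counter. Tight transitions are followed, a loose transition $e$ ends the play with payoff $t_e$, and a jump to $q'$ ends it with payoff $X(q')$.

We call $X$ *certified* if for all $\theta,\eta\in(0,1)$ there is $z_1>1$ such that a $(\theta,\eta,z)$-certificate exists for every $z\in(1,z_1)$.

There are finitely many ways to choose $Q_X$ and to classify the transitions. By Theorem 1, the existence of a certificate is therefore effectively definable in $(X,u,\theta,\eta,z)$. Being certified is thus effectively definable in $(X,u)$.

To obtain a certificate for $L$, we lower the curve $x\mapsto E(q,z^{-x})$ until it touches the graph of $f(q,\cdot)$. The point of contact $x_q$ may be very large, but the certificate records only the real number $y_q=z^{-x_q}$. Tight transitions are those that lead from one point of contact to another.

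**Lemma 4.** *The vector $L$ is certified.*

### 4.2 From certificates to pumping

**Definition 5.** A number $K$ is an *$\varepsilon$-credit* for $X$ if, for every $N$ and every $(q,x)$ with $x\ge K$, Max has a strategy and a stopping rule that guarantee an expected score of at least $X(q)-\varepsilon$. Here a play stopped at $(q',x')$ scores $X(q')$ if $x'\ge N$ and 0 otherwise. A play that is never stopped scores its payoff.

The credit does not depend on $N$. So Max can pump the counter arbitrarily high while losing at most $\varepsilon$ of $X$.

**Lemma 5.** *A certified vector $X$ has an $\varepsilon$-credit for every $\varepsilon>0$. If $X$ and $u$ are algebraic and $\varepsilon$ is rational, such a credit can be computed.*

Max plays the game $H$ repeatedly. Shifting the counter only rescales an exponential curve, so a certificate can be reused at other counter values. When the counter has moved by a fixed fraction of its size, he switches to another certificate. The concavity of the curve pays for the switch, and (R2) ensures that the next certificate exists. The strict inequality in (C1) forces progress.

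### 4.3 Computing the limit value

Call a state *enterable* if it is the target of a transition. Suppose that such states exist. Let $m$ be their largest priority, and let $P$ be the set of enterable states of priority $m$.

For $X\in[0,1]^Q$, obtain $S[X]$ from $S$ by replacing every outcome $(p,r)$ with $p\in P$ by a terminal of payoff $X(p)$. Let $f_X$ be the value function of $S[X]$, and let $\Phi(X)$ be its vector of limit values. The map $\Phi$ is monotone and 1-Lipschitz in the maximum norm.

**Lemma 6.**

1. *If $f(\cdot,K')\ge X-\varepsilon'$ and $f_X(\cdot,K)\ge\Phi(X)-\varepsilon$, then $f(\cdot,K+K'+1)\ge\Phi(X)-\varepsilon-\varepsilon'$.*
2. *If $m$ is odd, then $L$ is the least fixed point of $\Phi$, and $L=\lim_i\Phi^i(0)$.*
3. *If $m$ is even, then $L$ is the greatest certified $X$ with $X\le\Phi(X)$. Moreover, $f(\cdot,K)\ge L-\varepsilon$ for every $\varepsilon/6$-credit $K$ for $L$.*

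The game $S[X]$ has fewer enterable states than $S$, so an induction gives our main result.

**Theorem 3.** *In dimension 1, the vector $L$ is an effectively definable function of the terminal payoffs. For algebraic payoffs it is algebraic and computable, and for every rational $\varepsilon>0$ one can compute $K$ with $f(\cdot,K)\ge L-\varepsilon$.*

### 4.4 Quantitative and qualitative problems

If $L=0$ then $f=0$. Otherwise, apply Theorem 3 with an error of at most $\varepsilon$ times the least positive entry of $L$. This gives $K$ with $f(\cdot,K)\ge(1-\varepsilon)L$.

For $x\ge K$, put $g=L(q)$. For $x<K$, let $g$ be the value at $(q,x)$ of the finite game in which reaching $(q',K)$ ends the play with payoff $L(q')$. Monotonicity and Lemma 1 give $(1-\varepsilon)g\le f(q,x)\le g$. In particular, $f(q,x)>0$ if and only if $g>0$.

**Theorem 4.** *For concurrent energy-parity games with one counter, the approximation problem is computable and the positive value problem is decidable.*

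We turn to probability 1. An antichain now has the form $F=\{(q,k_q)\mid q\in D\}$ with $D\subseteq Q$, and (P2) says that $L=1$ on $D$.

Call an action of Max *safe* at $c\in{\uparrow}F$ if, whatever Min does, it surely leads into ${\uparrow}F$ or to a terminal of payoff 1. Let $S_D$ be the VASS game on $D$ in which Max keeps only the actions whose outcomes all have their state in $D$ or are terminals of payoff 1. We call $F$ a *safe pumping set* if

- **(S1)** every $c\in F$ has a safe action, and $H_F$ has value 1 everywhere when Max is restricted to safe actions, and
- **(S2)** all limit values of $S_D$ are 1.

**Lemma 7.** *Max wins almost-surely from $c$ if and only if $c\in{\uparrow}F$ for some safe pumping set $F$.*

Conditions (P1), (P2), (S1) and (S2) are decidable by Theorems 1 and 3. They depend only on $D$ and on the signs of $k_q+r-k_{q'}$ for $q,q'\in D$ and $r\in\{-1,0,1\}$.

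List the distinct numbers $k_q$ in increasing order, shift them so that the least is 0, and shorten every gap larger than 2 to 2. This preserves the signs and increases no $k_q$. In Lemmas 2 and 7 it therefore suffices to try the antichains with all $k_q\le2|Q|$.

**Theorem 5.** *The limit-sure and almost-sure problems are decidable for concurrent energy-parity games with one counter.*

## 5 Conclusion and Future Work

Table 1 lists the results. We have not determined their complexity. The one-counter algorithms use the theory of the reals, and the proof of Theorem 2 gives no bound on the length of its search.

| Objective | Problem | Closest earlier result | Concurrent games |
|---|---|---|---|
| parity, one counter | limit value | turn-based games [10] | ✓ (Thm. 3) |
| parity, one counter | approximation | turn-based games [10] | ✓ (Thm. 4) |
| parity, one counter | positive value | turn-based, no parity [7] | ✓ (Thm. 4) |
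| parity, one counter | almost-sure | turn-based games [17] | ✓ (Thm. 5) |
| parity, one counter | limit-sure | MDPs [16] | ✓ (Thm. 5) |
| reachability, $d$ counters | limit-sure | MDPs [1] | ✓ (Thm. 2) |

**Table 1.** A ✓ means decidable or computable.

We leave open concurrent games with several counters and a parity condition, even when all priorities are even. Lemma 2 holds for them, but we cannot decide (P2). An exponential function of a linear form is strictly curved in only one direction, so the proof of Lemma 5 does not extend directly.

## A Proofs of Section 2

### A.1 Proof of Lemma 1

The stopped game has a value by Theorem 1. Either player can follow an $\varepsilon$-optimal strategy for it and, once the play is stopped, switch to an $\varepsilon$-optimal strategy from the current position. Deleting a prefix of a play does not change its payoff. So in the original game each player guarantees the value of the stopped game up to $2\varepsilon$. ∎

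### A.2 Playing in phases

Suppose that stopping rules cut each play into phases $0,1,\dots$. There may be a last phase, finite or infinite. Let $U_i$ be a number determined by the history at the start of phase $i$. Let $Y$ be a measurable function of the play that equals $\limsup U_i$ when there are infinitely many phases. If phase $i$ is the last one, put $U_j=Y$ for all $j>i$. Assume that all these numbers are uniformly bounded.

**Lemma 8.** *Let $\rho\ge0$ and let $\varepsilon_i\ge0$ be summable. Suppose that, whenever phase $i$ starts, Max has a strategy for that phase which guarantees*
$$\mathbb E\big[U_{i+1}-\rho\cdot\mathbb 1\{\text{phase } i+1 \text{ exists}\}\big]\ge U_i-\varepsilon_i .$$
*Then the concatenation of these strategies guarantees $\mathbb E[Y]\ge U_0-\sum_i\varepsilon_i$. If $\rho>0$, there are almost surely finitely many phases.*

*Proof.* Taking expectations and summing gives
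$$\mathbb E[U_n]\ge U_0-\sum_i\varepsilon_i+\rho\sum_{i=1}^n\mathbb P(\text{phase } i\text{ exists}).$$
The first claim follows from the reverse Fatou lemma. If $\rho>0$, the last sum is bounded in $n$, and the Borel–Cantelli lemma gives the second claim. ∎

The symmetric statement, with $\liminf$, holds for Min.

## B Proofs of Section 3

### B.1 Proof of Lemma 2

Let $F$ be the set of minimal configurations of value 1. It is finite by Dickson's lemma. By monotonicity, ${\uparrow}F$ is exactly the set of configurations of value 1, and (P2) holds.

Only finitely many configurations outside ${\uparrow}F$ are reachable from $F$ in one step. Choose $\gamma\in(0,1]$ such that they all have value at most $1-\gamma$. Stop the game when it leaves $F$. By Lemma 1, the stopped game has value 1 on $F$. On every play, the shortfall $1-\text{payoff}$ in $H_F$ is at most $1/\gamma$ times the shortfall in the stopped game. This proves (P1).

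Conversely, let $F$ be a nonempty pumping set, and put
$$m_i=\inf\{f(c+s)\mid c\in F,\ s\in\mathbb N^d,\ \|s\|_1\ge i\}.$$
If $\|s\|_1\ge dn$, then $s\ge n\mathbf 1_j$ for some $j$. Hence $m_i\to1$, by (P2) and the finiteness of $F$.

From $c+s$ with $\|s\|_1\ge i$, Max can set $s$ aside and play $H_F$ from $c$. Stop the real play when this play of $H_F$ ends. If it ends in ${\uparrow}F\setminus F$, the real configuration is $c'+s'$ with $c'\in F$ and $\|s'\|_1\ge i+1$, so its value is at least $m_{i+1}$. In all other cases the stopped game pays at least what $H_F$ pays. By (P1) and Lemma 1, $f(c+s)\ge m_{i+1}$.

Thus $m_0\ge m_1\ge\cdots$, and therefore $m_0=1$. ∎

### B.2 Proof of Lemma 3

Let $f_n$ be the value when only terminals reached within $n$ steps are paid. The functions $f_n$ increase to some $f_\infty\le f$. Each step has finitely many outcomes, and the value of a matrix game is continuous in its entries. So $f_\infty(c)$ is the value of the one-step game at $c$ with continuation $f_\infty$. By playing optimally in these one-step games, Min makes $f_\infty$ a nonnegative supermartingale. Infinite plays pay 0, so $f\le f_\infty$. Hence $f=\sup_n f_n$.

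Regard $\mathbb N_*$ as the one-point compactification of $\mathbb N$. The function $f_n$ does not distinguish between counter values that are at least $n$, including $*$. So $f_n$ is continuous and $f$ is lower semicontinuous. The set $\{c'\mid c'\le c\}$ is a neighbourhood of $c$, so monotonicity makes $f$ upper semicontinuous. Thus $f$ is continuous, which gives the first claim.

By Dini's theorem, $\omega_n=\sup(f-f_n)$ tends to 0. Replacing counters that are at least $n$ by $*$ leaves $f_n$ unchanged, so it raises $f$ by an amount between 0 and $\omega_n$. Each replacement reduces the number of finite counters. Induction on that number, with Lemma 1 applied at the next replacement, gives $f\le g_n\le f+d\,\omega_n$. ∎

## C Proofs of Section 4

### C.1 Proof of Lemma 4

Take $X=L$ and fix $\theta,\eta\in(0,1)$. For $z>1$ and $q\in Q_L$, put
$$w_q=\min_{x\in\mathbb N}\ z^x\big(L(q)+\eta-f(q,x)\big).$$
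The $x$-th term is at least $\eta z^x$, so the minimum exists and $w_q\ge\eta$. Two different terms coincide for at most one $z$. Hence, for all but countably many $z$, every $q$ has a unique minimizer $x_q$. Consider such a $z$ and put $y_q=z^{-x_q}$.

For each fixed $x$ we have $\limsup_{z\downarrow1}w_q\le L(q)+\eta-f(q,x)$. So $w_q\to\eta$ as $z\downarrow1$. Also $\eta/w_q\le y_q\le1$, so $y_q\to1$. For $z$ close to 1, the numbers $w_q$ and $y_q$ therefore lie in the required intervals. Moreover, $E(q,z)>0$ for such $z$, because $E(q,z)\to L(q)>0$.

Put $f(q,-1)=0$. For all $q\in Q_L$ and $x\ge-1$ we then have
$$f(q,x)\le E(q,z^{-x}),\qquad\text{with equality exactly for }x=x_q .$$

A transition $e=(q,r,q')$ with $L(q')=L(q)$ is tight exactly when $x_q+r=x_{q'}$. For loose $e$, put $t_e=f(q',x_q+r)$. Then (C1) holds.

Now play $S$ from $(q,x_q)$ and stop after the first transition that is not tight. The stopped game coincides with $H$, except that a jump to $q'$ pays at most $L(q')$, whereas in $H$ it pays exactly $L(q')$. By Lemma 1, the value of $H$ at $q$ is at least $f(q,x_q)=E(q,y_q)$. This is (C2).

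So certificates exist for all but countably many $z$ in some interval $(1,z_0)$. The set of those $z$ that have a certificate is definable. By (R1), it contains an interval $(1,z_1)$. ∎

### C.2 Proof of Lemma 5

We construct a $4\varepsilon$-credit for a rational $\varepsilon\in(0,1)$.

**Constants.** Choose a rational $\Delta\in(0,1]$ that is at most every nonzero difference $|X(q)-X(q')|$. Put $\beta=\varepsilon\Delta^2/100$.

Consider the function that maps $\eta$ to the supremum of all $a\le1$ such that a $(\beta^2,\eta,z)$-certificate exists for all $z\in(1,1+a)$. It is definable and positive. By (R2), there is an integer $M\ge1$ such that a $(\beta^2,\eta,z)$-certificate exists whenever
$$0<\eta<1/M\quad\text{and}\quad 1<z<1+\eta^M. \tag{1}$$
For algebraic $X$ and $u$ this property of $M$ is decidable, so $M$ can be found by trial. Choose integers
$$K_0>\max\{|Q|/\beta,\ 16(12M)^M\},\qquad K\ge K_0(4/\varepsilon)^M,$$
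and define
$$h(t)=t+\varepsilon t^2,\qquad \psi(x)=2(K_0/x)^{1/M}.$$
On $[0,1]$ we have $h\le2$ and $1\le h'\le3$. Also $\psi(K)\le\varepsilon/2$.

For each positive entry $v$ of $X$ and each integer $x_0\ge K_0$, put
$$z=e^{8/x_0},\qquad \eta=\frac{\psi(x_0)}{8M\,h'(v)}.$$
Then $\eta\le1/(4M)$ and
$$\eta^M\ge\frac{K_0}{(12M)^Mx_0}>\frac{16}{x_0}\ge z-1 .$$
So (1) holds. Fix one $(\beta^2,\eta,z)$-certificate for each pair $(v,x_0)$.

**The strategy.** Let $N$ be given, and start with a counter of at least $K$. The play is divided into *rounds*, which are grouped into *epochs*. Each epoch has parameters $(v,x_0)$ and uses the corresponding certificate. Before each round, in configuration $(q,x)$, Max proceeds as follows.

1. He stops if $x\ge N$, $x<K_0$ or $X(q)=0$.
2. Otherwise he opens a new epoch, with $v:=X(q)$ and $x_0:=x$, if this is the first round, if the previous round ended with a jump, or if $|x-x_0|\ge\beta x_0$.
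3. He plays the game $H$ of the current certificate from $q$. In round $i\ge0$ he uses an $\varepsilon_i/4$-optimal strategy, where $\varepsilon_i=2^{-i-1}\varepsilon$. The round ends when this play of $H$ ends.

If he stops before the first round, his score is $X(q)$ and we are done. Assume that he does not.

At the start of every round we have $X(q)=v$, $x\ge K_0$ and $|x-x_0|<\beta x_0$. If tight transitions lead from $(q,x)$ to $(\tilde q,\tilde x)$, then
$$y_{\tilde q}=y_q\,z^{\,x-\tilde x}. \tag{2}$$
So, as long as the transitions are tight, the state determines the counter. The counter moves in unit steps, so it stays within $|Q|-1$ of $x$, and within $|Q|$ after the final transition of the round. In particular, Max is not ruined during a round.

If the round ends in $(q',x')$, then $s=(x'-x_0)/x_0$ satisfies $|s|\le2\beta\le1/50$. Hence $\psi(x')\le\psi(x_0)/(1-2\beta)$. Since $\psi(x_0)\le2$, this gives
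$$\psi(x')\le2\psi(x_0)\quad\text{and}\quad\psi(x')\le\psi(x_0)+5\beta. \tag{3}$$

**The potential.** To a round starting in $(q,x)$ we assign
$$U=h(v)-\psi(x_0)+h'(v)\big(\eta-w_qz^{\,x_0-x}\big).$$
In the first round of an epoch we have $x=x_0$. Since $w_q\le(1+\beta^2)\eta$, in that round
$$U\ge h(X(q))-\psi(x)-\frac{\beta^2\psi(x)}{8M}. \tag{4}$$

Put $\lambda=z^{\,x_0-x}/y_q$. It lies between $e^{-8\beta}$ and $e^{8\beta}/(1-\beta^2)$, so $|\lambda-1|\le10\beta$. Define the affine map
$$\Theta(t)=h(v)-\psi(x_0)+h'(v)\big(\eta-\lambda(v+\eta-t)\big).$$
Its slope is between $1/2$ and $4$, and $\Theta(E(q,y_q))=U$. Let $t\in[0,1]$ be the payoff of the round in $H$. By (C2), in round $i$ Max guarantees
$$\mathbb E[\Theta(t)]\ge U-\varepsilon_i. \tag{5}$$

We have the identities
$$\eta-\lambda(v+\eta-t)=(t-v)+(\lambda-1)(t-v-\eta)$$
and $h(v)+h'(v)(t-v)=h(t)-\varepsilon(t-v)^2$. Since $|t-v-\eta|\le2$, they give
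$$\Theta(t)\le h(t)-\varepsilon(t-v)^2-\psi(x_0)+60\beta. \tag{6}$$

All epochs have $x_0<N$, so only finitely many certificates are used. Choose $\rho\in(0,\beta]$ such that (C1) holds with a margin of at least $2\rho$ in all of them.

**Claim.** *If there is a next round, its potential is at least $\Theta(t)+\rho$. Otherwise the score is at least $\Theta(t)-2\varepsilon$.*

*Case 1: the round reaches a terminal of $S$ or lasts forever.* The score is $t$, and (6) gives $\Theta(t)\le t+\varepsilon+60\beta\le t+2\varepsilon$.

*Case 2: the round ends with a jump to $(q',x')$.* Here $t=X(q')$ and $\varepsilon(t-v)^2\ge100\beta$. By (6) and (3),
$$\Theta(t)\le h(X(q'))-\psi(x')-35\beta .$$
A next round opens an epoch. By (4), its potential is at least $h(X(q'))-\psi(x')-\beta\ge\Theta(t)+\rho$.

*Case 3: the round ends in $(q',x')$ with a loose transition $(\tilde q,r,q')$.* By (2), we have $\lambda y_{\tilde q}z^{-r}=z^{\,x_0-x'}$. So (C1) gives $\Theta(t)\le V-\rho$, where
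$$V=h(v)-\psi(x_0)+h'(v)\big(\eta-w_{q'}z^{\,x_0-x'}\big).$$
If the epoch continues, then $V$ is the next potential.

To handle the other possibilities, we bound $V$. For $|s|\le1/50$, Taylor's theorem gives
$$\frac{1-e^{-8s}}8\le s-3s^2,\qquad (1+s)^{-1/M}\le1-\frac{s-2s^2}{M}.$$
Using $w_{q'}\ge\eta$, $z^{\,x_0-x'}=e^{-8s}$ and $\psi(x')=\psi(x_0)(1+s)^{-1/M}$, we obtain
$$V\le h(v)-\psi(x_0)+\frac{\psi(x_0)}M(s-3s^2)\le h(v)-\psi(x')-\frac{\psi(x_0)}M s^2 .$$
If a new epoch is opened, then $|s|\ge\beta$. By (3), the last subtracted term is then at least $\beta^2\psi(x')/(2M)$. By (4), the next potential is at least $V$.

It remains to consider a stop at $(q',x')$ in Case 2 or 3. In both cases we have shown that $\Theta(t)\le h(X(q'))-\psi(x')$. If $x'\ge N$, the score is $X(q')$ and $\Theta(t)\le X(q')+\varepsilon$. If $X(q')=0$ or $x'<K_0$, then $\Theta(t)\le0$, while the score is nonnegative. This proves the claim.

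**Conclusion.** Apply Lemma 8 with the rounds as phases, and with $Y=\Theta(t)$ for the last round. Its hypothesis holds by (5) and the claim. Since $\rho>0$, there is almost surely a last round, and $\mathbb E[Y]\ge U_0-\varepsilon$.

By (4), the initial potential satisfies $U_0\ge X(q)-2\psi(K)\ge X(q)-\varepsilon$. By the claim, the expected score is at least $\mathbb E[Y]-2\varepsilon\ge X(q)-4\varepsilon$. The number $K$ does not depend on $N$. ∎

### C.3 Proof of Lemma 6

We first describe a way of playing that is used twice. In a *$K$-attempt* from state $q$, Max imagines that the counter is $K$ and follows a nearly optimal strategy for $S[X]$ from $(q,K)$. The attempt ends when a transition enters $P$, when a terminal is reached, or when the imagined counter becomes negative. If the real counter is initially at least $K+K'+1$, then it is at least $K'$ when $P$ is entered.

**Part 1.** Let Max play a $K$-attempt from $(q,K+K'+1)$. If it enters $p\in P$, the configuration reached has value at least $X(p)-\varepsilon'$. In all other cases Max gets at least his payoff in $S[X]$. The claim follows from Lemma 1.

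**Part 2.** Since $\Phi$ is monotone and continuous, the vectors $\Phi^i(0)$ increase to its least fixed point $X$. By part 1 and induction, $\Phi^i(0)\le L$ for all $i$. So $X\le L$.

For the converse, start a new phase whenever $P$ is entered without ruin. If phase $i$ starts in $(q,x)$, put $U_i=X(q)$, and let Min play a $2^{-i}\varepsilon$-optimal strategy for $S[X]$ from $(q,x)$. The value there is $f_X(q,x)\le\Phi(X)(q)=X(q)$. Ruin on entering $P$ only lowers what Max receives.

A play with infinitely many phases has payoff 0, because $m$ is odd and no larger priority occurs after the initial state. Lemma 8 for Min therefore gives $f(q,x)\le X(q)+2\varepsilon$ for every initial configuration. Hence $L\le X$.

**Part 3.** Stop $S$ when $P$ is first entered. Since $f(p,\cdot)\le L(p)$, Lemma 1 gives $f\le f_L$, and hence $L\le\Phi(L)$. By Lemma 4, $L$ is certified.

Conversely, let $X$ be certified with $X\le\Phi(X)$. For $i\ge1$, put $\varepsilon_i=2^{-i}\varepsilon/3$. Let $K_i$ be any $\varepsilon_i$-credit for $X$; one exists by Lemma 5. Choose $C_i$ with $f_X(\cdot,C_i)\ge\Phi(X)-\varepsilon_i$. Starting with counter $K_1$, Max plays two phases for each $i=1,2,\dots$.

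- With a counter of at least $K_i$, he pumps to $N=C_i+K_{i+1}+1$ as in Definition 5.
- He then plays a $C_i$-attempt with an $\varepsilon_i$-optimal strategy. If it enters $P$, the counter is at least $K_{i+1}$.

If pumping stops below $N$, or an attempt ends in imagined ruin, that phase is the last one. We then put $Y=0$ and let Max continue arbitrarily. On all other plays with a last phase, $Y$ is the payoff. The potential of a phase is $X$ at its initial state.

The hypothesis of Lemma 8 holds with $\rho=0$, with error $\varepsilon_i$ for the $i$-th pumping phase and error $2\varepsilon_i$ for the $i$-th attempt. These errors sum to $\varepsilon$. A play with infinitely many phases avoids ruin and enters $P$ infinitely often, so its payoff is 1. Thus the payoff is always at least $Y$, and
$$f(\cdot,K_1)\ge X-\varepsilon .$$
This proves $X\le L$. Taking $X=L$ gives the last assertion. ∎

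### C.4 Proof of Theorem 3

We use induction on the number of enterable states. If there are none, every play ends after one step. Then $f(q,x)$ is the value of a matrix game that does not depend on $x$, and $K=0$ suffices.

Otherwise, the induction hypothesis applies to $S[X]$, so $\Phi(X)$ is effectively definable in $(X,u)$. Being certified is effectively definable as well. Parts 2 and 3 of Lemma 6 therefore yield a formula that defines $L$ from $u$. For algebraic $u$, the vector $L$ is thus algebraic and computable.

It remains to compute $K$. If $m$ is even, compute an $\varepsilon/6$-credit for $L$ by Lemmas 4 and 5, and apply part 3 of Lemma 6.

If $m$ is odd, compute the algebraic vectors $X_i=\Phi^i(0)$ until $X_n\ge L-\varepsilon/2$ for some $n\ge1$. By the induction hypothesis, we can compute numbers $C_i$ with
$$f_{X_i}(\cdot,C_i)\ge X_{i+1}-\frac{\varepsilon}{2n}\qquad(0\le i<n).$$
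Start from $f(\cdot,0)\ge X_0=0$ and apply part 1 of Lemma 6 $n$ times. This shows that $K=\sum_{i<n}(C_i+1)$ suffices. ∎

### C.5 Proof of Lemma 7

The almost-surely winning configurations form an upward closed set. Let $F$ be its set of minimal elements, and let $\sigma$ win almost-surely from some $c\in F$.

The continuation of $\sigma$ wins almost-surely after every history that has positive probability against some strategy of Min. Otherwise Min could aim for that history and then defeat the continuation with positive probability. So along such histories $\sigma$ uses only safe actions, and these are actions of $S_D$. It therefore guarantees payoff 1 both in the restriction of $H_F$ and in $S_D$. Hence (S1) and (S2) hold.

Conversely, let $F$ be a nonempty safe pumping set. An action that is safe at a configuration is safe at all larger ones. Let $G$ be the game on ${\uparrow}F$ in which Max may use only safe actions, and let $f'$ be its value function.

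Put $k=1+\max_q k_q$. Every action of $S_D$ is safe when the counter is at least $k$. So $f'(q,x+k)$ is at least the value of $(q,x)$ in $S_D$, which tends to 1 by (S2). The second half of the proof of Lemma 2 now applies to $f'$, with (S1) in place of (P1). It shows that $f'=1$ everywhere.

We finish with a restart argument, as in [12]. In $G$ there is no ruin and all payoffs are 0 or 1. From the current position, Max starts a strategy $\sigma$ that guarantees a win with probability at least $3/4$. He abandons it at the first history after which its continuation guarantees less than $1/2$, and then starts afresh in the same way.

Against any strategy of Min, $\sigma$ is abandoned with probability at most $1/2$. Otherwise Min could make $\sigma$ lose with probability greater than $1/4$. So there are almost surely finitely many restarts.

Along a play on which $\sigma$ is never abandoned, the conditional probability that $\sigma$ wins stays at least $1/2$. By Lévy's zero-one law, almost every such play is won. Hence Max wins almost-surely. ∎
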